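# Derived equivalences of Nakayama algebras from the braid relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ueda's derived equivalences between the Nakayama algebras $N(n,\ell)$ and $N(n,\ell+1)$. We attach a Nakayama algebra to every positive braid word and show, using one three-term complex, that its derived category depends only on the braid. Ueda's theorem then follows from the two standard ways of writing the full twist.

## 1. Introduction

Let $K$ be a field and let $\mathbb A_n$ be the quiver $1\to2\to\cdots\to n$. Put $N(n,\ell)=K\mathbb A_n/(\operatorname{rad}K\mathbb A_n)^\ell$. Write $\operatorname{per}A=K^b(\operatorname{proj}A)$, and write $A\sim B$ if $\operatorname{per}A$ and $\operatorname{per}B$ are triangle equivalent.

**Theorem A** (Ueda [U, Corollary 1.3]). *Let $p\ge2$ and $q\ge0$ be integers. Suppose that $r\in\mathbb Z_{\ge0}$, or that $p=2$ and $r\in\frac12\mathbb Z_{\ge0}$. Assume $(q,r)\ne(0,0)$, and put*
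$$n=p(p+1)q+p(p-1)r,\qquad \ell=(p+1)q+pr .$$
*Then $N(n,\ell)\sim N(n,\ell+1)$.*

**Previous work.** The case $p=2,\ q=1$ is due to Happel and Seidel [HS], and the case $p=2,\ q=2$ to Lenzing, Meltzer and Ruan [LMR]. The case $p=2,\ r=\frac12$ is contained in a result of Dong, Lin and Ruan [DLR, Proposition 4.5].

To my knowledge, Ueda's is the only previous proof of the general statement. It introduces *$S$-families*, which are exceptional collections indexed by subsets of $\mathbb Z^2$ and subject to conditions on Serre functors of admissible subcategories. It proves recognition, gluing and mutation theorems for these families. It then replaces both Nakayama algebras by algebras on grids and connects those by three series of mutations, using the fractional Calabi–Yau property in type $A$.

**What is new.** In Section 2 we attach a Nakayama algebra $A(w)$ to each word $w$ in the letters $\sigma_1,\sigma_2,\dots$. Write $w\equiv w'$ if the two words are connected by the braid relations
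$$\sigma_i\sigma_j\equiv\sigma_j\sigma_i\quad(|i-j|\ge2),\qquad \sigma_i\sigma_{i+1}\sigma_i\equiv\sigma_{i+1}\sigma_i\sigma_{i+1}.$$

**Theorem B.** *If $w\equiv w'$, then $A(w)\sim A(w')$.*

Theorem A is a special case of Theorem B, by the identity $(\sigma_1\cdots\sigma_h)^{h+1}\equiv(\sigma_h\cdots\sigma_1)^{h+1}$. This also explains its numerical hypothesis: $n$ is the number of crossings in $q$ full twists on $p+1$ strands followed by $r$ full twists on $p$ strands.

The whole proof is in Sections 2–4. It never leaves the class of Nakayama algebras, and it uses no Serre functors, semiorthogonal decompositions or Calabi–Yau properties. Section 5 is not needed for Theorem A. It recovers Ueda's formulation in terms of grid algebras [U, Theorems 1.1 and 1.2].

Two ingredients have appeared separately before. Our encoding by words is Guay-Paquet's encoding of unit interval orders by *part listings* [GP, §2], where the commutation relation also appears. The three-term complex is the *double mutation* of Fosse, Oppermann and Stai [FOS, Proposition 2.3]. The new observations are that, in this encoding, that mutation is the braid relation, and that Ueda's two algebras come from the same braid. We prove what we need about both ingredients.

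**Conventions.** Modules are right modules, and paths compose from right to left. We write $\operatorname{Hom}^*(M,M')=\bigoplus_m\operatorname{Hom}(M,M'[m])$. An equality $\operatorname{Hom}^*(M,M')=K$ means that this space is one-dimensional and lies in degree $0$. The only result quoted in Sections 2–4 is the following.

**Tilting theorem** (Rickard [R], Keller [Ke]). *Let $A$ be a $K$-algebra, and let $T\in\operatorname{per}A$ satisfy $\operatorname{Hom}(T,T[m])=0$ for all $m\neq0$. Then the thick subcategory generated by $T$ is triangle equivalent to $\operatorname{per}\operatorname{End}(T)$.*

## 2. The algebra of a word

For real numbers $x,y$, write $x\rightsquigarrow y$ if $0\le y-x<1$. For a finite set $X\subset\mathbb R$, let $A(X)$ be the algebra with basis
$$\{e_{yx}: x,y\in X,\ x\rightsquigarrow y\},$$
where $e_{zy}e_{yx}=e_{zx}$ if $x\rightsquigarrow z$, and all other products of basis elements are zero. This is the path algebra of the linear quiver on $X$, modulo the paths whose endpoints are at distance at least $1$.

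The projective modules $P_x=e_{xx}A(X)$ satisfy
$$\operatorname{Hom}(P_x,P_y)=\begin{cases}Ke_{yx}&\text{if }x\rightsquigarrow y,\\0&\text{otherwise,}\end{cases}$$
and composition is multiplication.

Given a word $w=\sigma_{i_1}\cdots\sigma_{i_n}$, choose $0<\theta_1<\dots<\theta_n<1$ and represent its $k$-th letter by the point $x_k=i_k+\theta_k$. Then
$$x_k\rightsquigarrow x_m\iff (i_m=i_k\text{ and }m\ge k)\ \text{ or }\ (i_m=i_k+1\text{ and }m<k).\tag{1}$$
Define $A(w)=A(\{x_1,\dots,x_n\})$. By (1), it does not depend on the choice of the $\theta_k$.

Put $\delta_h=\sigma_1\sigma_2\cdots\sigma_h$ and $\bar\delta_h=\sigma_h\cdots\sigma_2\sigma_1$.

**Lemma 1.** *Let $p\ge2$ and $\alpha,\beta\ge0$ be integers with $\ell=\alpha+\beta\ge1$, and let $n=p\alpha+(p-1)\beta$. Then*
$$A(\delta_p^{\alpha}\,\delta_{p-1}^{\beta})\cong N(n,\ell),\qquad A(\bar\delta_p^{\,\alpha}\,\bar\delta_{p-1}^{\,\beta})\cong N(n,\ell+1).$$

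*Proof.* Each word is a product of $\ell$ factors. Let $(i,j)$ denote the point representing the letter $\sigma_i$ of the $j$-th factor, and give it the label $(i-1)\ell+j$. This labels the points by $1,\dots,n$ in increasing order.

By (1), the relations are $(i,j)\rightsquigarrow(i,j')$ for $j'\ge j$, together with
$$(i,j)\rightsquigarrow(i+1,j')\quad\text{for }\begin{cases}j'<j&\text{in the first word,}\\ j'\le j&\text{in the second word.}\end{cases}$$
In terms of labels, $v\rightsquigarrow v'$ therefore means $0\le v'-v<\ell$ in the first word and $0\le v'-v<\ell+1$ in the second. ∎

## 3. Proof of Theorem B

Formula (1) involves only the relative positions of letters whose subscripts differ by at most $1$. So a commutation does not change the algebra. It remains to compare
$$w=w_1\,\sigma_i\sigma_{i+1}\sigma_i\,w_2\qquad\text{and}\qquad w'=w_1\,\sigma_{i+1}\sigma_i\sigma_{i+1}\,w_2 .$$

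Choose points for the longer word $w_1\,\sigma_i\sigma_{i+1}\sigma_i\sigma_{i+1}\,w_2$. Call the points of the four displayed letters $a,c,b,d$, **in that order**, and let $Z$ be the set of the remaining points. Then $A(w)=A(X)$ and $A(w')=A(X')$, where
$$X=Z\cup\{a,b,c\},\qquad X'=Z\cup\{b,c,d\}.$$
Formula (1) gives two facts.

* **(i)** The only relations between distinct points of $\{a,b,c,d\}$ are $a\rightsquigarrow b$, $b\rightsquigarrow c$ and $c\rightsquigarrow d$.
* **(ii)** For $z\in Z$ we have $z\rightsquigarrow a\iff z\rightsquigarrow b$, and $a\rightsquigarrow z\iff b\rightsquigarrow z$. The same holds with $c,d$ in place of $a,b$.

Work in $\operatorname{per}A(X)$. Put $T_x=P_x$ for $x\in X'\setminus\{d\}$, and
$$T_d=\bigl(P_a\xrightarrow{\,e_{ba}\,}P_b\xrightarrow{\,e_{cb}\,}P_c\bigr),$$
with $P_c$ in degree $0$. This is a complex by (i). The object $T=\bigoplus_{x\in X'}T_x$ generates $\operatorname{per}A(X)$, because $P_a$ is obtained from $T_d$, $P_b$ and $P_c$ by cones and shifts. We show that $T$ is a tilting complex with endomorphism algebra $A(X')$.

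**Morphisms.** By (i), we have the following complexes of homomorphisms:
$$\begin{array}{ll}
\operatorname{Hom}^\bullet(P_a,T_d)=(K\xrightarrow{\sim}K\to0),\qquad&\operatorname{Hom}^\bullet(T_d,P_b)=(0\to K\xrightarrow{\sim}K),\\[2pt]
\operatorname{Hom}^\bullet(P_b,T_d)=(0\to K\xrightarrow{\sim}K),&\operatorname{Hom}^\bullet(T_d,P_c)=(K\xrightarrow{\sim}K\to0),\\[2pt]
\operatorname{Hom}^\bullet(P_c,T_d)=(0\to0\to K).
\end{array}$$
Thus $\operatorname{Hom}^*(P_c,T_d)=K$, spanned by the inclusion $\iota\colon P_c\to T_d$, and the other four complexes are acyclic.

The cone of $\iota$ is isomorphic to $C=(P_a\to P_b)$, in degrees $-2$ and $-1$. The left column gives $\operatorname{Hom}^*(C,T_d)=0$, so
$$\operatorname{Hom}^*(T_d,T_d)\cong\operatorname{Hom}^*(P_c,T_d)=K.$$

Let $z\in Z$. By (ii), each of the complexes $\operatorname{Hom}^\bullet(P_z,C)$ and $\operatorname{Hom}^\bullet(C,P_z)$ is either zero or $K\xrightarrow{\sim}K$. Hence $\iota$ induces isomorphisms
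$$\operatorname{Hom}^*(P_z,P_c)\xrightarrow{\sim}\operatorname{Hom}^*(P_z,T_d),\qquad \operatorname{Hom}^*(T_d,P_z)\xrightarrow{\sim}\operatorname{Hom}^*(P_c,P_z).\tag{2}$$
Combining these computations with (ii) for $c,d$, we obtain, for all $x,y\in X'$,
$$\operatorname{Hom}^*(T_x,T_y)=\begin{cases}K&\text{if }x\rightsquigarrow y,\\0&\text{otherwise.}\end{cases}\tag{3}$$

**Composition.** For $x\rightsquigarrow y$ in $X'$, choose a basis element $f_{yx}$ of $\operatorname{Hom}(T_x,T_y)$ as follows.

* Put $f_{dd}=1$, and put $f_{yx}=e_{yx}$ if $x,y\ne d$.
* For $x\ne d$, put $f_{dx}=\iota e_{cx}$.
* For $y\ne d$, let $f_{yd}$ be the unique map with $f_{yd}\,\iota=e_{yc}$, given by (2).

We check that these elements multiply as the basis of $A(X')$ does. Let $x\rightsquigarrow y\rightsquigarrow z$ be distinct points of $X'$. If $z-x\ge1$, then $f_{zy}f_{yx}=0$ by (3). Otherwise we need $f_{zy}f_{yx}=f_{zx}$. This is clear unless one of the three points is $d$.

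* If $z=d$, then $f_{dy}f_{yx}=\iota e_{cy}e_{yx}=\iota e_{cx}=f_{dx}$.
* If $y=d$, then $f_{zd}f_{dx}=f_{zd}\,\iota e_{cx}=e_{zc}e_{cx}=f_{zx}$.
* If $x=d$, then $f_{zy}f_{yd}\,\iota=e_{zy}e_{yc}=e_{zc}$, so $f_{zy}f_{yd}=f_{zd}$ by uniqueness.

Thus $\operatorname{End}(T)\cong A(X')$. By (3) and the tilting theorem, $A(X)\sim A(X')$. ∎

## 4. Proof of Theorem A

The next identity is classical; see [Ga]. Both sides are the full twist on $h+1$ strands. We include a proof.

**Lemma 2.** *For every $h\ge1$ we have $\delta_h^{h+1}\equiv\bar\delta_h^{\,h+1}$.*

*Proof.* We use induction on $h$, the case $h=1$ being trivial. Note that reversing words preserves $\equiv$. For $1\le i<h$, commutations and one braid move give
$$\sigma_{i+1}\delta_h\equiv\delta_h\sigma_i,\qquad\text{and by reversal}\qquad\bar\delta_h\sigma_{i+1}\equiv\sigma_i\bar\delta_h .$$
So the palindrome $J=\bar\delta_h\delta_h$ commutes with $\sigma_1,\dots,\sigma_{h-1}$. For $1\le k<h$, the first identity also gives
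$$(\sigma_h\cdots\sigma_{h-k+1})\,\delta_h\equiv\delta_h\,(\sigma_{h-1}\cdots\sigma_{h-k})=\delta_{h-1}\,(\sigma_h\cdots\sigma_{h-k}).$$
Starting from $\delta_h=\delta_{h-1}\sigma_h$ and applying this for $k=1,\dots,h-1$, we get $\delta_h^h\equiv\delta_{h-1}^h\bar\delta_h$. Hence
$$\delta_h^{h+1}\equiv\delta_{h-1}^hJ,\qquad\text{and by reversal}\qquad\bar\delta_h^{\,h+1}\equiv J\,\bar\delta_{h-1}^{\,h}\equiv\bar\delta_{h-1}^{\,h}J .$$
The right-hand sides are equivalent by induction. ∎

*Proof of Theorem A.* Put $\alpha=(p+1)q$ and $\beta=pr$. These are integers with $\ell=\alpha+\beta$ and $n=p\alpha+(p-1)\beta$.

Lemma 2 gives $\delta_p^\alpha\equiv\bar\delta_p^{\,\alpha}$. We also have $\delta_{p-1}^\beta\equiv\bar\delta_{p-1}^{\,\beta}$: if $r$ is an integer this follows from Lemma 2, and if $p=2$ both words are $\sigma_1^\beta$. By Lemma 1 and Theorem B,
$$N(n,\ell)\cong A(\delta_p^\alpha\,\delta_{p-1}^\beta)\sim A(\bar\delta_p^{\,\alpha}\,\bar\delta_{p-1}^{\,\beta})\cong N(n,\ell+1).\qquad∎$$

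**Example.** The equivalence $N(6,3)\sim N(6,4)$ consists of two braid moves:
$$(\sigma_1\sigma_2\sigma_1)(\sigma_2\sigma_1\sigma_2)\equiv(\sigma_2\sigma_1\sigma_2)(\sigma_1\sigma_2\sigma_1).$$
The whole case $p=2$ takes $2q$ moves, whatever the value of $r$.

## 5. Supplement: the grid formulation

Let $s,t\ge1$ and $0\le u\le t$, and put
$$Y=\{(i,j):1\le i\le s,\ 1\le j\le t,\ (i-1)t+j\le st-u\}.$$
Following [U], let $L(s,t,u)$ and $L^!(s,t,u)$ be the quotients of $N(s,2)^{\rm op}\otimes N(t,2)^{\rm op}$ and $K\mathbb A_s\otimes K\mathbb A_t$, respectively, by the ideals generated by the vertices outside $Y$. No path between two vertices of $Y$ leaves $Y$, so these quotients are also the idempotent subalgebras on $Y$.

The next statement is [U, Theorem 1.1]. Its case $u=0$ goes back to Ladkani [La], whose method of tensoring tilting complexes we follow.

**Proposition 3.** $L^!(s,t,u)\sim L(s,t,u)\sim N(st-u,t+1)$.

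*Proof.* Let $P_j$, $I_j$ and $S_j$ be the indecomposable projective, injective and simple $K\mathbb A_t$-modules. The composition factors of $P_j$ are $S_1,\dots,S_j$, and those of $I_j$ are $S_j,\dots,S_t$. The derived Nakayama functor $\nu$ is an autoequivalence of $\operatorname{per}K\mathbb A_t$ with $\nu P_j=I_j$.

Put $E_j=S_j[-j]$. The resolutions $0\to P_{j-1}\to P_j\to S_j\to0$ show that $\nu S_j\cong S_{j-1}[1]$ for $j\ge2$. They also show that $\operatorname{Hom}^*(E_j,E_k)$ is $K$ for $k\in\{j,j-1\}$ and is zero otherwise. We use the same notation for $K\mathbb A_s$.

In $\operatorname{per}(K\mathbb A_s\otimes K\mathbb A_t)$, consider three families indexed by $(i,j)\in Y$:
$$P_i\otimes P_j,\qquad E_i\otimes E_j,\qquad U_{ij}=E_i\otimes\nu^{\,u+s-i}I_{t+1-j}.$$

*The three families generate the same thick subcategory.* For the first two this follows by induction on $i+j$, since $P_i\otimes P_j$ has the composition factors $S_{i'}\otimes S_{j'}$ with $i'\le i$ and $j'\le j$, each once.

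For the last two it holds row by row. If $i<s$, the second tensor factors generate $\operatorname{per}K\mathbb A_t$ in both families. If $i=s$, note that $I_{u+1},\dots,I_t$ generate the same subcategory as $S_{u+1},\dots,S_t$. The functor $\nu^u$ sends these simple modules to shifts of $S_1,\dots,S_{t-u}$, as required.

*Endomorphism algebras.* We use the Künneth formula
$$\operatorname{Hom}^*(M\otimes V,M'\otimes V')=\operatorname{Hom}^*(M,M')\otimes\operatorname{Hom}^*(V,V').$$
It shows that the first two families have morphisms only in degree $0$, with endomorphism algebras $L^!(s,t,u)$ and $L(s,t,u)$.

List the $U_{ij}$ in decreasing order of $(i-1)t+j$. Because of the first tensor factor, morphisms of any degree from row $i$ can go only to rows $i$ and $i-1$. Up to a common power of $\nu$, the second factors in these two rows are consecutive terms of the sequence
$$P_1\hookrightarrow\cdots\hookrightarrow P_t\xrightarrow{\sim}I_1\twoheadrightarrow\cdots\twoheadrightarrow I_t ,$$
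with the projectives in row $i$ and the injectives in row $i-1$.

The spaces $\operatorname{Hom}^*(P_j,P_k)$ and $\operatorname{Hom}^*(I_j,I_k)$ are $K$ for $j\le k$, and $\operatorname{Hom}^*(P_j,I_k)$ is $K$ for $k\le j$. They vanish otherwise, and each nonzero one is spanned by the composite of the displayed maps. So $\operatorname{Hom}^*$ from one member of our list to another is $K$ if the second comes between $0$ and $t$ places after the first, and is zero otherwise. Moreover, composites of at most $t$ consecutive nonzero maps are nonzero. The endomorphism algebra of the third family is therefore $N(st-u,t+1)$.

The tilting theorem now gives the result. ∎

**Corollary 4** ([U, Theorem 1.2]). *Let $s\ge1$ and $1\le u\le t$. Suppose that $s+1$ divides $t-u$, and that either $s$ divides $u$ or $s=2$. Then*
$$L(s,t,u)\sim L(s,t-1,u-s)$$
*whenever the second algebra is defined, that is, whenever $u\ge s$ and $t\ge2$.*

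*Proof.* For $s=1$ the two algebras coincide. For $s\ge2$, put $n=st-u=s(t-1)-(u-s)$. Apply Theorem A with $p=s$, $q=(t-u)/(s+1)$ and $r=u/s$, so that $\ell=t$. Together with Proposition 3, this gives
$$L(s,t,u)\sim N(n,t+1)\sim N(n,t)\sim L(s,t-1,u-s).\qquad∎$$
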